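# A short proof of the scaling limit of critical hypercube percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc-Renaudie, Broutin and Nachmias proved that the components of critical percolation on $\{0,1\}^m$ have the same scaling limit as those of the critical Erdős–Rényi graph, both in size and as metric measure spaces. We give a short proof of both statements, for a class of graphs containing theirs. We deduce the metric statement from the statement about sizes, by coupling the percolated graph directly with the Erdős–Rényi graph.

## 1 Introduction

### 1.1 Main results

Given a graph on $V$ vertices, let $\mathcal C_1,\mathcal C_2,\dots$ be its components, largest first. Let $M_i$ be the metric measure space obtained from $\mathcal C_i$ by giving each edge length $V^{-1/3}$ and each vertex mass $V^{-2/3}$.

Fix $\lambda\in\mathbb R$ and take first the Erdős–Rényi graph $G(V,(1+\lambda V^{-1/3})/V)$. Aldous [Ald97] showed that $V^{-2/3}(|\mathcal C_i|)_{i\ge1}$ converges in distribution in $\ell^2$. The limit $\mathbf Z_\lambda$ is the decreasing list of excursion lengths of $W_t+\lambda t-t^2/2$ above its running minimum, where $W$ is Brownian motion. Its entries are almost surely positive and distinct [Ald97, JS07]. By [ABG12] and [ABGM17, Theorem 4.1], the sequence $(M_i)_{i\ge1}$ converges in distribution to a limit $\mathbf M_\lambda$ for the metric
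$$\operatorname{dist}^4_{\rm GHP}(\mathbf A,\mathbf B)=\Big(\sum_{i\ge1}d_{\rm GHP}(A_i,B_i)^4\Big)^{1/4}.$$
The expected size of the component of a given vertex is asymptotic to $\kappa(\lambda)V^{1/3}$, where $\kappa(\lambda)=\mathbb E\|\mathbf Z_\lambda\|_2^2$. The function $\kappa$ is strictly increasing and tends to $0$ at $-\infty$ [JW18, Theorem 1.2 and Appendix A].

Now take bond percolation on the hypercube $\{0,1\}^m$, so that $V=2^m$. Let $\chi(p)$ be the expected size of the cluster of a vertex, and define $p_c=p_c(\lambda)$ by
$$\chi(p_c)=\kappa(\lambda)V^{1/3}.\tag{1.1}$$
The following two theorems are the main results of [BBN24].

**Theorem 1.1.** *For percolation on the hypercube at $p_c(\lambda)$, the sequence $V^{-2/3}(|\mathcal C_i|)_{i\ge1}$ converges in distribution to $\mathbf Z_\lambda$ in $\ell^2$.*

**Theorem 1.2.** *For percolation on the hypercube at $p_c(\lambda)$, the sequence $(M_i)_{i\ge1}$ converges in distribution to $\mathbf M_\lambda$ for $\operatorname{dist}^4_{\rm GHP}$.*

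We give a shorter proof, which uses no statement from [BBN24].

### 1.2 Background

Ajtai, Komlós and Szemerédi [AKS82] showed that a giant component appears in the hypercube near $p=1/m$. Borgs, Chayes, van der Hofstad, Slade and Spencer [BCHSS05] introduced the definition of $p_c$ through $\chi$. They found the order of the largest critical components under the triangle condition. Van der Hofstad and Nachmias [HN17] derived that condition from estimates on the non-backtracking walk.

To our knowledge, [BBN24] contains the only earlier proof of Theorems 1.1 and 1.2. Blanc-Renaudie and Nachmias [BN25] have since proved the analogue of Theorem 1.1 on high-dimensional tori, which we do not treat.

### 1.3 Other underlying graphs

Let $\mathbf p^t(x,y)$ be the probability that the non-backtracking random walk from $x$ is at $y$ after $t$ steps.

**Theorem 1.3.** *Let $H=H_n$ be transitive graphs with $V\to\infty$ vertices and degree $m\to\infty$, and define $p_c$ by (1.1). Suppose that there are integers $1\le m_0=o(V^{1/6})$ such that, uniformly in $x,y$,*

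1. $\frac12\big(\mathbf p^{m_0}(x,y)+\mathbf p^{m_0+1}(x,y)\big)\le(1+o(1))/V$;
2. $[p_c(m-1)]^{m_0}\le1+o(1)$;
3. $\displaystyle\sum_{u,v}\ \sum_{\substack{0\le t_1,t_2,t_3\le m_0\\ t_1+t_2+t_3\ge3}}\mathbf p^{t_1}(x,u)\,\mathbf p^{t_2}(u,v)\,\mathbf p^{t_3}(v,y)=o(1)$.

*Then the conclusions of Theorems 1.1 and 1.2 hold for $H$.*

This contains Theorem 1.3 of [BBN24], which asks for $m_0=o(V^{1/15})$ and for a bound $o(1/\log V)$ in the third condition.

*Proof of Theorems 1.1 and 1.2 assuming Theorem 1.3.* On the hypercube, conditions 1 and 3 hold with $m_0=O(m\log m)$ by [HN17, Lemma 7.1]. By [HS05, HS06], we have $p=m^{-1}+m^{-2}+O(m^{-3})$ whenever $m^2\le\chi(p)\le m^{-4}2^m$. Hence $p_c(m-1)=1+O(m^{-2})$, which gives condition 2. ∎

### 1.4 Outline of the proof and organization

We keep the sprinkling scheme of [BBN24]. We expose the clusters at a slightly subcritical $p_s$ and call them *blobs*, as in [BBSW14]. Raising $p_s$ to $p_c$ joins the blobs in almost the same way as in Aldous' multiplicative graph. The second moment computation behind this (Lemma 4.3) is also from [BBN24], as is the idea of locating $p_c$ by comparing susceptibilities. The simplification comes from three changes.

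*One $\ell^1$ estimate compares the two graphs on the blobs.* A first moment bound turns it into a statement about connections and distances (Section 4). We keep all the blobs. We need neither estimates on matrices of connection probabilities nor moment bounds for the multiplicative graph.

*One generating function compares the two metrics.* The open distance should be $\chi(p_s)$ times the number of sprinkled edges needed. One inequality is a binomial estimate, as in [BBN24]. For the other, that paper combines two uniform comparisons up to constants, the absence of short cycles, and a chaining argument. We observe that the BK bound on the generating function of path lengths is already sharp, so Markov's inequality suffices (Section 5.1).

*Sizes determine the geometry.* Theorem 1.1, applied low in the critical window, gives nearly the same blob sizes for $H$ and for the complete graph. Sprinkling from there gives nearly the same distances (Section 5.2). This replaces the metric scaling limit for multiplicative graphs [BBSW14], on which [BBN24] relies. It also avoids the Gromov–Prokhorov topology.

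Besides the results quoted above, we use the BK, tree-graph and Hoffman–Wielandt inequalities, the cluster tail bound of [BCHSS05], and Proposition 4 of [Ald97]. Each is stated where it is needed. Section 2 collects preliminaries, Sections 3 and 4 treat the sizes, and Section 5 treats the metric.

## 2 Preliminaries

Limits are taken as $n\to\infty$, and $n$ is assumed large. We write $o_{\mathbb P}$ and $O_{\mathbb P}$ for orders of magnitude in probability. Pairs are ordered.

### 2.1 Topological notions

The distance $d_{\rm GHP}$ between two compact metric measure spaces is an infimum over isometric embeddings into a common space. The quantity minimized is the larger of the Hausdorff distance between the images and the Prokhorov distance between the measures. Finite sequences of spaces are padded with one-point spaces of mass zero.

By a *distance* we mean a pseudometric with values in $[0,\infty]$. Given two distances $d,d'$ on a set of $V$ points, a pair $(u,v)$ is *$\eta$-bad* if $|d(u,v)-d'(u,v)|>\eta V^{1/3}$, with the convention $\infty-\infty=0$.

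**Definition 2.1.** For two sequences of random distances on sets of $V$ points, write $d\approx d'$ if the following holds. They can be coupled, and their ground sets identified by a random bijection, so that for every $\eta>0$ the number of $\eta$-bad pairs is $o_{\mathbb P}(V^{4/3})$.

Gluing couplings shows that $\approx$ is transitive. For two partitions of one set, call a pair *discordant* if it lies within a part in exactly one of them.

**Lemma 2.2.** *Consider two partitions of sets of $V$ points, with decreasing size vectors $x$ and $x'$. Under any identification of the two sets, the number $D$ of discordant pairs satisfies $\|x-x'\|_2^2\le D$. Under some identification, $D\le\|x-x'\|_2\,\|x+x'\|_2$.*

*Proof.* The $0$–$1$ matrix indicating the pairs within a part has eigenvalues $x_1,x_2,\dots$, padded with zeros. The Hoffman–Wielandt inequality [HW53] bounds the $\ell^2$ distance between the ordered spectra of two symmetric matrices by their Frobenius distance. Here that distance is $\sqrt D$.

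For the second claim, match $\min(x_i,x_i')$ points of the two $i$th parts for each $i$, and match the rest arbitrarily. Then $D\le\sum_i|x_i^2-x_i'^2|$, and we apply Cauchy–Schwarz. ∎

The next lemma is a finite version of the lower mass criterion of [ALW16].

**Lemma 2.3.** *Let $G,G'$ be random graphs whose graph distances satisfy $d\approx d'$, and suppose that the rescaled component sizes of $G$ converge to $\mathbf Z_\lambda$. Fix $i$. Suppose that for every $\eta>0$, the least mass of a ball of radius $\eta$ in $M_i$ or $M_i'$ has a tight reciprocal. Then, under the coupling, $d_{\rm GHP}(M_i,M_i')\to0$ in probability.*

*Proof.* Fix $\eta>0$. For a suitable $\varepsilon=\varepsilon_n\to0$ and a small constant $c>0$, the following hold with probability as close to $1$ as we wish:

- there are at most $\varepsilon^2V^{4/3}$ pairs that are $\eta$-bad;
- all balls of radius $\eta$ in $M_i$ and $M_i'$ have mass at least $c$;
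- $|\mathcal C_i|$ differs from every other $|\mathcal C_j|$ by at least $cV^{2/3}$.

Call a vertex *good* if it forms an $\eta$-bad pair with at most $\varepsilon V^{2/3}$ vertices. All but $\varepsilon V^{2/3}$ vertices are good, so $\mathcal C_i$ contains a good vertex. Its component $\mathcal C_j'$ in $G'$ satisfies $|\mathcal C_i\triangle\mathcal C_j'|\le\varepsilon V^{2/3}$. Lemma 2.2 gives $\big||\mathcal C_j|-|\mathcal C_j'|\big|\le\varepsilon V^{2/3}$, and hence $j=i$.

Let $T$ be the set of good vertices of $\mathcal C_i\cap\mathcal C_i'$. It misses mass at most $2\varepsilon<c$ in each of $M_i$ and $M_i'$, so it is $\eta$-dense in both. From now on use the rescaled distances. For $u,v\in T$, the ball of radius $\eta$ around $v$ in $M_i$ contains a vertex $z$ that forms a bad pair with neither $u$ nor $v$. Thus
$$d'(u,v)\le d(u,z)+d(z,v)+2\eta\le d(u,v)+4\eta.$$
By symmetry, $|d-d'|\le4\eta$ on $T$. We therefore get a metric on the disjoint union by placing $x\in M_i$ and $x'\in M_i'$ at distance $\min_{u\in T}\{d(x,u)+2\eta+d'(u,x')\}$. For this metric, the Hausdorff distance is at most $3\eta$ and the Prokhorov distance is at most $\max(2\eta,2\varepsilon)$. ∎

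### 2.2 Percolation

Let $H$ be a connected transitive graph with $V$ vertices and degree $m$, and let $H_p$ be percolation on it. Write $d$ for the distance in $H_p$ and $\mathcal B(x,r)$ for its closed balls. Write $\mathcal C(x)$ for the cluster of $x$, and $\mathcal C^U(x)$ for its cluster after deleting the vertex set $U$; the latter is empty if $x\in U$.

We view $\tau(x,y)=\mathbb P_p(x\leftrightarrow y)$ as a matrix. Its powers satisfy $\tau\le\tau^2\le\tau^3$ entrywise. Put $\nabla=\max_{x\ne y}\tau^3(x,y)$.

We often *expose* a cluster, meaning that we condition on the edges touching it. The remaining edges then form percolation on a subgraph of $H$.

The BK inequality [BK85] states that $\mathbb P(E\circ F)\le\mathbb P(E)\mathbb P(F)$ for increasing events under a product measure, where $\circ$ denotes disjoint occurrence. It gives the tree-graph inequalities [AN84]
$$\mathbb E\big[|\mathcal C(x)|;\,z\in\mathcal C(x)\big]\le\chi\,\tau^2(x,z),\qquad \mathbb E|\mathcal C(x)|^k\le(2k-3)!!\,\chi^{2k-1}.\tag{2.1}$$
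Exposing one cluster shows that $\mathbb E\sum_{i\ne j}|\mathcal C_i|^k|\mathcal C_j|^k\le(\mathbb E\sum_i|\mathcal C_i|^k)^2$ for integers $k\ge1$. Hence
$$\operatorname{Var}\sum_i|\mathcal C_i|^k\le\mathbb E\sum_i|\mathcal C_i|^{2k}=O(V\chi^{4k-3}).\tag{2.2}$$
Marking $j$ edges of a geodesic cuts it into $j+1$ disjoint connections. So, by BK, percolation on any subgraph of $H$ satisfies
$$\sum_v\mathbb E\Big[\binom{d(u,v)}j;\,u\leftrightarrow v\Big]\le\chi\,(mp\chi)^j,\tag{2.3}$$
where $\chi=\chi(p)$ is still computed in $H$.

Given an integer $m_0\ge0$, write $\tau=\tau_{\le}+\tau_{>}$, where $\tau_{\le}(x,y)=\mathbb P_p(d(x,y)\le m_0)$.

**Definition 2.4.** A sequence $(H,p_c)$ with $V,m\to\infty$ is *$\lambda$-critical* if $\chi(p_c)\sim\kappa(\lambda)V^{1/3}$ and there are sequences $m_0\ge0$ and $\alpha\to0$ such that, for all $p\le p_c$ and all $x,y$,

- (C1) $mp\le1+\alpha$;
- (C2) $\mathbb E_p|\mathcal B(x,m_0)|\le\alpha V^{1/6}$ and $\tau_{\le}^3(x,y)\le\mathbf 1_{x=y}+\alpha$;
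- (C3) $\tau_{>}(x,y)\le(1+\alpha)\chi(p)/V$.

We will prove both limit theorems for every $\lambda$-critical sequence. The complete graph with $p_c=(1+\lambda V^{-1/3})/V$ is $\lambda$-critical. Indeed, take $m_0=0$ and $\alpha=V^{-1/6}$, and note that $\tau(x,y)=(\chi-1)/(V-1)$ for $x\neq y$. Also, if $(H,p_c)$ is $\lambda$-critical and $\mu<\lambda$, then $(H,p_c(\mu))$ is $\mu$-critical, with $p_c(\mu)$ defined by (1.1).

Since $\tau^3-\tau_\le^3=\tau_>\tau\tau+\tau_\le\tau_>\tau+\tau_\le\tau_\le\tau_>$, conditions (C2) and (C3) give
$$\tau^3(x,y)\le\mathbf 1_{x=y}+\alpha+4\chi(p)^3/V\qquad(p\le p_c).\tag{2.4}$$

Theorem 1.3(i) of [BCHSS05] provides an absolute constant $b_0>0$ with the following property. Suppose that $\chi(p_0)$ is a fixed multiple of $V^{1/3}$ and that $\tau^3(x,y)\le\mathbf 1_{x=y}+b_0$ at $p_0$. If $p=p_0+O(m^{-1}V^{-1/3})$, then $\mathbb P_p(|\mathcal C(x)|\ge k)=O(k^{-1/2})$ for $k$ up to a constant times $V^{2/3}$.

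By (2.4), we may take $p_0=p_c(\mu_0)$ for a fixed, sufficiently negative $\mu_0<\lambda$. Using monotonicity in $p$, and Markov's inequality for larger $k$, we get a constant $C_0\ge1$ with
$$\mathbb P_p(|\mathcal C(x)|\ge k)\le C_0/\sqrt k\quad\text{for all }k>0,\tag{2.5}$$
provided that $p\le p_c$ and $p\le p_c(\mu_0)+O(m^{-1}V^{-1/3})$.

The next lemma is a form of the argument of Aizenman and Newman [AN84].

**Lemma 2.5.** *For distinct $x_1,\dots,x_k\notin U$, let $F_k=\mathbb E\big[\prod_{i\le k}|\mathcal C^U(x_i)|;\text{ these clusters are distinct}\big]$. Then*
$$\chi^k\Big(1-\Big(k|U|+\binom k2\Big)\nabla\Big)\le F_k\le\chi^k.$$

*Proof.* The upper bound follows by exposing the clusters in turn. For any set $U'$, the BK inequality gives
$$\mathbb E|\mathcal C^{U'}(x)|\ge\chi-\chi\sum_{z\in U'}\tau(z,x).$$
Expose the first $k-1$ clusters, and apply this with $x=x_k$ and with $U'$ the union of these clusters and $U$.

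The terms $z\in U$ subtract at most $\chi^k|U|\nabla$. For the terms $z\in\mathcal C^U(x_i)$, expose that cluster first and bound each of the other $k-2$ factors by $\chi$. By (2.1), these terms subtract at most
$$\chi^{k-1}\sum_z\mathbb E\big[|\mathcal C(x_i)|;\,z\in\mathcal C(x_i)\big]\tau(z,x_k)\le\chi^k\nabla.$$
Thus $F_k\ge\chi F_{k-1}-\chi^k(|U|+k-1)\nabla$, and we conclude by induction from $F_0=1$. ∎

### 2.3 Non-backtracking walk and percolation

The following argument is from [HN17].

**Lemma 2.6.** *Under the assumptions of Theorem 1.3, the sequence $(H,p_c)$ is $\lambda$-critical.*

*Proof.* Condition 1 forces $H$ to be connected, and condition 2 gives (C1). Let $p\le p_c$ and $1\le t\le m_0+1$. By condition 2, the expected number of open self-avoiding paths of length $t$ from $x$ to $y$ is at most
$$m(m-1)^{t-1}p^t\,\mathbf p^t(x,y)\le(1+o(1))\,\mathbf p^t(x,y).$$
Hence $\tau_\le\le(1+o(1))\sum_{t=0}^{m_0}\mathbf p^t$, which gives the first part of (C2).

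Now cube this bound. The term with $t_1+t_2+t_3=0$ is the identity matrix. Each of the nine terms with $t_1+t_2+t_3\in\{1,2\}$ has entries at most $1/(m-1)$. Condition 3 handles the rest, which proves (C2).

If $m_0<d(x,y)<\infty$, cut a geodesic after $t\in\{m_0,m_0+1\}$ steps. BK gives $\tau_>\le(1+o(1))\mathbf p^t\tau$ for both values of $t$. Averaging the two bounds and using condition 1 gives (C3). ∎

## 3 Convergence of the multiplicative component graph

From now on $(H,p_c)$ is $\lambda$-critical. Call a sequence $\delta\to0$ *admissible* if $\delta>0$ and $\delta^{10}\ge\alpha$. Fix such a sequence, and define $p_s<p_c$ by
$$\chi_s:=\chi(p_s)=\delta V^{1/3}.$$
Since (C2) forces $\alpha\ge V^{-1/6}$, we have $\chi_s\to\infty$. Counting paths gives $mp_s\ge1-1/\chi_s$, so both $mp_s$ and $mp_c$ tend to $1$. By (2.4), $\nabla=O(\delta^3)$ at $p_s$. The clusters of $H_{p_s}$ are the *blobs*.

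Let $q>0$, and let $\Gamma$ be an independent Erdős–Rényi graph on the vertex set of $H$, with edge probability $1-\exp(-qV^{-4/3})$. Given a partition $\mathcal P$ of the vertices, contract each part in $\Gamma$. In the resulting graph, parts $A$ and $B$ are adjacent independently with probability $1-e^{-qw_Aw_B}$, where $w_A=|A|V^{-2/3}$. This is Aldous' multiplicative graph.

The *size* of one of its components is the number of vertices of $H$ in it. Write $d_{\mathcal P}(u,v)$ for the graph distance between the parts containing $u$ and $v$. When $\mathcal P$ is the partition into blobs, we call this graph $G_\times$ and write $d_\times=d_{\mathcal P}$.

**Proposition 3.1.** *Let $\mu\in\mathbb R$ and $q=1/\delta+\mu$. The ordered component sizes of $G_\times$, multiplied by $V^{-2/3}$, converge in distribution to $\mathbf Z_\mu$ in $\ell^2$.*

### 3.1 Subcritical estimates

**Lemma 3.2.** *At $p_s$ we have $\mathbb E|\mathcal C(x)|^2\sim\chi_s^3$.*

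*Proof.* The upper bound is (2.1). For the lower bound, note that $V\mathbb E|\mathcal C(x)|^2$ is the expected number of triples $(a_1,a_2,a_3)$ lying in one cluster.

Consider the tuples $(z,x_1,x_2,x_3,a_1,a_2,a_3)$ such that the edges $zx_i$ are open, the clusters $\mathcal C^{\{z\}}(x_i)$ are distinct, and $a_i\in\mathcal C^{\{z\}}(x_i)$. By Lemma 2.5, their expected number is at least
$$Vm(m-1)(m-2)p_s^3\chi_s^3(1-6\nabla)\sim V\chi_s^3.$$
Discard a tuple if a fourth open edge joins $z$ to one of its three clusters. Exposing that cluster first and using (2.1), we see that at most $3V(mp_s)^4\chi_s^3\nabla=o(V\chi_s^3)$ tuples are discarded on average.

Each remaining tuple is determined by $(a_1,a_2,a_3)$. Indeed, $z$ must be the median of these three vertices in any spanning tree of their cluster, and $z$ then determines the $x_i$. ∎

*Proof of Proposition 3.1.* Put $\sigma_k=\sum_Aw_A^k$. Proposition 4 of [Ald97] gives the required convergence for deterministic weights satisfying
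$$\sigma_3/\sigma_2^3\to1,\qquad q-1/\sigma_2\to\mu,\qquad\max_Aw_A/\sigma_2\to0.$$
By passing to subsequences, it suffices to check these conditions in probability.

We have $\mathbb E\sigma_2=\delta$, and $\mathbb E\sigma_3\sim\delta^3$ by Lemma 3.2. By (2.2), $\operatorname{Var}\sigma_2\le\mathbb E\sigma_4=O(\delta^5)$ and $\operatorname{Var}\sigma_3=O(\delta^9)$. Therefore
$$1/\sigma_2=1/\delta+O_{\mathbb P}(\delta^{1/2}),\qquad\sigma_3=(1+o_{\mathbb P}(1))\delta^3,\qquad\max_Aw_A\le\sigma_4^{1/4}=O_{\mathbb P}(\delta^{5/4}),$$
and the three conditions follow. ∎

### 3.2 Paths through a given set

Fix a partition $\mathcal P$. Let $Q$ be $V^{-4/3}$ times the sum of the squared component sizes of its multiplicative graph. For a union $U$ of parts, let $Q_U\le Q$ be the same quantity after deleting these parts. For $I\subset U$, let $N_U(I)$ be $|I|$ plus the total size of the remaining components that are joined to $I$ by an edge of $\Gamma$.

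**Lemma 3.3.** *For disjoint $I,J\subset U$ and $R>0$,*
$$\mathbb E\big[N_U(I)N_U(J);\,Q_U\le R\big]\le|I||J|(1+qR)^2.$$

*Proof.* Given the edges of $\Gamma$ with no endpoint in $U$, the variables $N_U(I)$ and $N_U(J)$ are independent. A component of size $k$ is joined to $I$ with probability at most $qV^{-4/3}|I|k$. So $N_U(I)$ has conditional mean at most $|I|(1+qQ_U)$, and likewise for $J$. ∎

## 4 Convergence of the sprinkled component graph

For $p\in[p_s,p_c]$, define $\theta=\theta(p)$ and $\Lambda(p)$ by
$$1-p=(1-p_s)e^{-\theta},\qquad m\theta V^{1/3}=1/\delta+\Lambda(p).$$
The second relation can be written as $m\theta\chi_s=1+\delta\Lambda(p)$.

We obtain $H_p$ from $H_{p_s}$ by opening each closed edge independently with probability $1-e^{-\theta}\le\theta$. The new edges are called *sprinkled*. The *sprinkled component graph* $G_{\mathfrak C}$ has the blobs as vertices, two of them being adjacent if a sprinkled edge joins them. Let $d_{\mathfrak C}(u,v)$ be the distance in $G_{\mathfrak C}$ between the blobs of $u$ and $v$.

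Given $H_{p_s}$, blobs $A$ and $B$ are adjacent independently with probability $1-e^{-\theta\Delta_{A,B}}$, where $\Delta_{A,B}$ is the number of edges of $H$ between them.

**Proposition 4.1.** *Suppose that $p\in[p_s,p_c]$ and $\Lambda(p)\to\mu\in\mathbb R$, and let $q=1/\delta+\mu$. There is a coupling in which $d_{\mathfrak C}(u,v)=d_\times(u,v)$ for all but $o_{\mathbb P}(V^{4/3})$ pairs.*

**Proposition 4.2.** *For every admissible $\delta$ we have $\Lambda(p_c)\to\lambda$.*

### 4.1 Bounding the $\ell^1$ distance between the edge probabilities

For distinct blobs $A,B$, put $X=\Delta_{A,B}/m$ and $Y=|A||B|/V$. Unlabelled sums run over pairs of distinct blobs.

**Lemma 4.3.** *We have $\mathbb E\sum Y^2\le\chi_s^2$ and $\mathbb E\sum Y|X-Y|=O(\delta^{3/2}\chi_s^2)$.*

*Proof.* We work at $p_s$. With $F(x,y)=|\mathcal C(x)||\mathcal C(y)|\mathbf 1_{x\not\leftrightarrow y}$, we have
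$$\sum Y^2=\frac1{V^2}\sum_{x,y}F(x,y),\qquad\sum XY=\frac1{mV}\sum_{x\sim y}F(x,y).\tag{4.1}$$
So Lemma 2.5 gives $\mathbb E\sum Y^2\le\chi_s^2$ and $\mathbb E\sum XY\ge(1-\nabla)\chi_s^2$.

The number $m^2X^2$ counts pairs of edges $xx',yy'$ with $x,y\in A$ and $x',y'\in B$. Write $X^2=L+S$, where $m^2L$ counts those with $d(x,y)>m_0$. Exposing $\mathcal C(x)$ and using (C3), we get
$$\mathbb E\sum L\le m^{-2}\sum_{x\sim x',\,y\sim y'}\tau_>(x,y)\,\tau(x',y')\le(1+\alpha)\chi_s^2.$$
Hence
$$\mathbb E\sum(L-2XY+Y^2)\le(\alpha+2\nabla)\chi_s^2=O(\delta^3\chi_s^2).\tag{4.2}$$

To bound $S$, allow all $m$ choices of $y'$ and again expose $\mathcal C(x)$. This gives
$$\mathbb E\sum SY\le\chi_s\,\mathbb E\big[|\mathcal B(x,m_0)||\mathcal C(x)|\big]\le\chi_s^2\big(\mathbb E|\mathcal B(x,m_0)|\big)^2\le\alpha^2V^{1/3}\chi_s^2.$$
For the middle inequality, let $y\in\mathcal B(x,m_0)$ and $v\in\mathcal C(x)$. Follow an open path from $v$ until it meets a geodesic from $x$ to $y$, at a vertex $z$. Then $\{d(x,z)\le m_0\}\circ\{d(z,y)\le m_0\}\circ\{z\leftrightarrow v\}$ occurs, and we apply BK.

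Call $(A,B)$ *large* if $|A|,|B|\ge\delta^8V^{2/3}$, and *small* otherwise. Large pairs have $Y\ge\delta^{16}V^{1/3}$, so
$$\mathbb E\sum_{\rm large}S\le\alpha^2\delta^{-16}\chi_s^2\le\delta^4\chi_s^2.\tag{4.3}$$
For small pairs, use (4.1), expose the small blob first, and apply (2.5):
$$\mathbb E\sum_{\rm small}(XY+Y^2)\le4\chi_s\,\mathbb E\big[|\mathcal C(x)|;\,|\mathcal C(x)|<\delta^8V^{2/3}\big]=O(\delta^3\chi_s^2).\tag{4.4}$$
Since $L\ge0$, we have
$$\sum_{\rm large}(X-Y)^2\le\sum(L-2XY+Y^2)+\sum_{\rm large}S+2\sum_{\rm small}XY,$$
which has mean $O(\delta^3\chi_s^2)$ by (4.2)–(4.4). Now bound $\mathbb E\sum Y|X-Y|$ by Cauchy–Schwarz on the large pairs and by (4.4) on the small ones. ∎

### 4.2 Counting the bad pairs

*Proof of Proposition 4.1.* Condition on $H_{p_s}$. Independently for each two blobs $A,B$, couple the sprinkled edges between them with the edges of $\Gamma$ between them. We can do this so that $G_{\mathfrak C}$ and $G_\times$ disagree on $AB$ with probability at most
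$$\xi_{A,B}:=|\theta\Delta_{A,B}-qw_Aw_B|=V^{-1/3}\big|(q+o(1))X-qY\big|.$$
Edges within blobs are sampled independently. By Lemma 4.3, the sum $\Xi=\sum|A||B|\xi_{A,B}$ satisfies
$$\mathbb E\,\Xi\le V^{2/3}\chi_s^2\big(O(q\delta^{3/2})+o(1)\big)=o(\delta^2V^{4/3}).\tag{4.5}$$

Suppose first that $d_\times(u,v)<d_{\mathfrak C}(u,v)$. Then a geodesic of $G_\times$ from the blob of $u$ to that of $v$ crosses, from $A$ to $B$, an edge missing from $G_{\mathfrak C}$. With $U=A\cup B$, at most $N_U(A)N_U(B)$ pairs arise from this edge.

Given $H_{p_s}$, this product and $Q_U$ are independent of the disagreement at $AB$. By Lemma 3.3, the expected number of such pairs on the event $\{Q\le R\}$ is at most $(1+qR)^2\,\mathbb E\,\Xi=o(V^{4/3})$. Since $Q$ is tight by Proposition 3.1, there are $o_{\mathbb P}(V^{4/3})$ such pairs.

Suppose next that $d_{\mathfrak C}(u,v)<d_\times(u,v)$. Then a geodesic of $G_{\mathfrak C}$ crosses an edge $AB$ missing from $G_\times$. So $H_p$ contains disjoint paths from $u$ to $A$ and from $v$ to $B$, each meeting $A\cup B$ only at its last vertex.

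Fix the sets $A,B$ and condition only on their being blobs. The edges not touching $A\cup B$ are then open in $H_p$ with probability $p$. The edges leaving $A\cup B$ are open with probability at most $\theta$, and all these edges are independent. Given their states, the disagreement at $AB$ still has probability at most $\xi_{A,B}$. By BK, the conditional expected number of pairs arising from $AB$ is at most
$$\xi_{A,B}\,|A||B|\,(1+m\theta\chi(p))^2.$$
Finally $m\theta\chi(p)=O(1/\delta)$. Summing over $A,B$ and using (4.5) gives $o(V^{4/3})$. ∎

**Corollary 4.4.** *Suppose that $p\in[p_s,p_c]$ and $\Lambda(p)\to\mu\in\mathbb R$. Then the rescaled component sizes of $H_p$ converge in distribution to $\mathbf Z_\mu$ in $\ell^2$, and $\chi(p)\sim\kappa(\mu)V^{1/3}$.*

*Proof.* Two vertices are connected in $H_p$ exactly when $d_{\mathfrak C}$ is finite. So the first claim follows from Propositions 3.1 and 4.1 and Lemma 2.2. The variables $V^{-4/3}\sum_i|\mathcal C_i|^2$ have mean $\chi(p)V^{-1/3}$ and are bounded in $L^2$ by (2.2). Their means therefore converge to $\mathbb E\|\mathbf Z_\mu\|_2^2$. ∎

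### 4.3 Position in the critical window

A *$k$-chain* is a sequence of vertices $(u_0,v_0,\dots,u_k,v_k)$ such that $u_i$ and $v_i$ lie in the same blob, these $k+1$ blobs are distinct, and every $v_{i-1}u_i$ is a sprinkled edge. Its *length* is $k+\sum_id_s(u_i,v_i)$, where $d_s$ is the distance in $H_{p_s}$.

If $d_{\mathfrak C}(u,v)=k$, then there is a $k$-chain from $u$ to $v$. Its length is at least the distance from $u$ to $v$ in $H_p$.

**Lemma 4.5.** *Let $0\le s<1/(mp_s\chi_s)$ and $g=\chi_s/(1-smp_s\chi_s)$. Then*
$$\mathbb E\sum_{k\text{-chains}}(1+s)^{\rm length}\le Vg\,\big(m\theta(1+s)g\big)^k.$$

*Proof.* Multiply (2.3) by $s^j$ and sum over $j$. This shows that $\sum_v\mathbb E[(1+s)^{d_s(u,v)};\,u\leftrightarrow v]\le g$ for $p_s$-percolation on any subgraph of $H$.

Given $H_{p_s}$, the $k$ connecting edges are all sprinkled with probability at most $\theta^k$. Expose the first $k$ blobs of the chain. The sum over $u_k$ and $v_k$ then contributes at most $mg$. Repeat this for the earlier blobs, ending with $V$ choices of $u_0$. ∎

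*Proof of Proposition 4.2.* Taking $s=0$ in Lemma 4.5 gives $\chi(p_c)\le\chi_s\sum_{k\ge0}(1+\delta\Lambda(p_c))^k$. If $\Lambda(p_c)<0$, this says that $|\Lambda(p_c)|\le V^{1/3}/\chi(p_c)$. So $\Lambda(p_c)$ is bounded below.

Pass to a subsequence along which $\Lambda(p_c)\to\mu\in(-\infty,\infty]$. If $\mu=\infty$, choose $p\in[p_s,p_c]$ with $\Lambda(p)=\lambda+1$. Corollary 4.4 then gives $\kappa(\lambda+1)\le\kappa(\lambda)$, which is false. So $\mu$ is finite, and Corollary 4.4 gives $\kappa(\mu)=\kappa(\lambda)$. Hence $\mu=\lambda$. ∎

### 4.4 Convergence of the sizes

Proposition 4.2 and Corollary 4.4 give the following.

**Theorem 4.6.** *For every $\lambda$-critical sequence, the rescaled component sizes of $H_{p_c}$ converge in distribution to $\mathbf Z_\lambda$ in $\ell^2$.*

Proposition 4.2 also applies to $(H,p_c(\mu_0))$, with the same $p_s$. Therefore
$$p_c-p_c(\mu_0)\le\theta(p_c)-\theta(p_c(\mu_0))=O(m^{-1}V^{-1/3}),$$
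so (2.5) holds at $p_c$.

## 5 Convergence of the metric spaces

Throughout this section $p=p_c$ and $q=1/\delta+\lambda$, and $d$ is the distance in $H_{p_c}$.

### 5.1 Distances and sprinkled edges

**Proposition 5.1.** *For every admissible $\delta$ we have $d\approx\chi_sd_{\mathfrak C}$.*

*Proof.* The two distances are finite on the same pairs. Fix $\eta,R>0$. An $\eta$-bad pair is of one of the following three kinds.

*(a) $RV^{1/3}<d<\infty$.* By (2.3) with $j=1$, the expected number of such pairs is $O(V^{4/3}/R)$, with a constant that does not depend on $R$.

*(b) $d\le RV^{1/3}$ and $\chi_sd_{\mathfrak C}>d+\eta V^{1/3}$.* Condition on $H_{p_c}$ and fix a geodesic between the two vertices. Its edges are sprinkled independently, each with probability $1-p_s/p_c\sim m\theta\sim1/\chi_s$. The number of its sprinkled edges is at least $d_{\mathfrak C}$.

After multiplication by $\chi_s$, this number has mean $(1+o(1))d$ and variance $O(\chi_sV^{1/3})=o(V^{2/3})$. By Chebyshev's inequality, the expected number of such pairs is $o(V\chi(p_c))=o(V^{4/3})$.

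*(c) $\chi_sd_{\mathfrak C}+\eta V^{1/3}<d\le RV^{1/3}$.* Such a pair is joined by a $k$-chain with $k\le R/\delta$ and length greater than $k\chi_s+\eta V^{1/3}$. Fix $t>0$ and apply Lemma 4.5 with $s=tV^{-1/3}$. Then $s\chi_s=t\delta$ and $s=o(\delta)$, so
$$g=\chi_se^{t\delta+o(\delta)},\qquad(1+s)^{\chi_s}=e^{t\delta+o(\delta)},\qquad m\theta(1+s)\chi_s=e^{\lambda\delta+o(\delta)}.$$
By Markov's inequality, the expected number of these chains is at most
$$Vg\big(m\theta(1+s)g\big)^k(1+s)^{-k\chi_s-\eta V^{1/3}}=V\chi_s\,e^{\lambda\delta k-t\eta+o(1)},$$
uniformly in $k\le R/\delta$. Summing over $k$ gives at most $(R+1)e^{|\lambda|R-t\eta+o(1)}V^{4/3}$.

Divide the three bounds by $V^{4/3}$. Let $n\to\infty$, then $t\to\infty$, and then $R\to\infty$. ∎

### 5.2 Coupling with the Erdős–Rényi graph

**Theorem 5.2.** *Let $(H,p_c)$ and $(H',p_c')$ be $\lambda$-critical sequences with the same numbers of vertices. Then the distances $d$ in $H_{p_c}$ and $d'$ in $H'_{p_c'}$ satisfy $d\approx d'$.*

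*Proof.* Fix $\mu<\lambda$. Let $\mathcal P$ and $\mathcal P'$ be the partitions into clusters of $H$ and $H'$ at their respective values $p_c(\mu)$. By Theorem 4.6, both rescaled size vectors converge to $\mathbf Z_\mu$. By Skorokhod's theorem and Lemma 2.2, we can couple the partitions and identify the vertex sets so that there are $D=o_{\mathbb P}(V^{4/3})$ discordant pairs.

This holds for each fixed $\mu$, and $\kappa(\mu)\to0$ as $\mu\to-\infty$. We may therefore let $\mu=\mu_n\to-\infty$ so slowly that $\delta=\kappa(\mu_n)$ is admissible for both sequences and
$$D=o_{\mathbb P}(\delta^2V^{4/3}).\tag{5.1}$$
For this $\delta$, the parts of $\mathcal P$ and $\mathcal P'$ are the blobs of the two graphs. Propositions 4.1, 4.2 and 5.1 give $d\approx\chi_sd_{\mathcal P}$ and $d'\approx\chi_sd_{\mathcal P'}$. It remains to compare $d_{\mathcal P}$ with $d_{\mathcal P'}$. We build both from the same independent graph $\Gamma$.

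Suppose that $d_{\mathcal P}(u,v)<d_{\mathcal P'}(u,v)$. Take a geodesic for $d_{\mathcal P}$, and choose an edge of $\Gamma$ for each of its steps. Each part on the geodesic then has an entry point and an exit point, the first entry being $u$ and the last exit being $v$.

If each entry lay in the same part of $\mathcal P'$ as the corresponding exit, we would have $d_{\mathcal P'}(u,v)\le d_{\mathcal P}(u,v)$. So some part $A$ is entered at $x$ and left at $y$, with $(x,y)$ discordant. In particular $x\ne y$. At most $N_A(\{x\})N_A(\{y\})$ pairs $(u,v)$ arise from $(x,y)$. By Lemma 3.3,
$$\mathbb E\big[\#\{(u,v):d_{\mathcal P}(u,v)<d_{\mathcal P'}(u,v)\};\,Q\le R\ \big|\ \mathcal P,\mathcal P'\big]\le D(1+qR)^2.$$
The right side is $o_{\mathbb P}(V^{4/3})$ by (5.1), and $Q$ is tight by Proposition 3.1. The same argument applies with $\mathcal P$ and $\mathcal P'$ exchanged. Hence $d_{\mathcal P}=d_{\mathcal P'}$ on all but $o_{\mathbb P}(V^{4/3})$ pairs. ∎

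### 5.3 Tightness

The estimates of this subsection are also used in [BBN24], and the method comes from [NP08] and [KN09]. We derive them directly from (2.5). Write $w_i$ for the mass of $M_i$.

**Lemma 5.3.** *For every $\zeta>0$ there is $c\in(0,1)$ such that the following holds with probability at least $1-\zeta$. For all $i$ and all $0<\rho\le\min(1,\operatorname{diam}M_i)$, every ball of radius $\rho$ in $M_i$ has mass at least $c\rho^{5/2}$.*

*Proof.* Let $\partial\mathcal B(x,r)$ be the set of vertices at distance exactly $r$ from $x$. Let $\Phi(r)$ be the maximum of $\mathbb P(\partial\mathcal B(x,r)\ne\emptyset)$ over all $x$ and over $p_c$-percolation on all subgraphs of $H$. We claim that in any subgraph, for integers $r\ge1$, $k\ge0$ and real $h>0$,
$$\mathbb P\big(\partial\mathcal B(x,(2k+1)r)\ne\emptyset,\ |\mathcal B(x,(2k+1)r)|\le h\big)\le\Phi(r)\big(h\Phi(r)/r\big)^k.\tag{5.2}$$

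The case $k=0$ is clear. For $k\ge1$, the event implies the one for $k-1$. It also implies that $|\partial\mathcal B(x,j)|\le h/r$ for some $j\in((2k-1)r,2kr]$. Explore level by level up to the first such $j$, revealing only the edges touching $\mathcal B(x,j-1)$. To reach level $j+r$, some vertex of level $j$ must reach distance $r$ in the graph of unrevealed edges. This has conditional probability at most $h\Phi(r)/r$, which proves (5.2).

Taking $k=1$ and using (2.5) gives $\Phi(3r)\le C_0/\sqrt h+h\Phi(r)^2/r$. Put $C_1=216C_0^2$ and $h=r^2/(6C_1)$. By induction, $\Phi(r)\le C_1/r$ whenever $r$ is a power of $3$.

Let $0<\varepsilon\le81^{-2}$ and $f(r)=\varepsilon r^{5/2}V^{-1/6}$. For a power of three $r\le V^{1/3}$, call $x$ *$r$-thin* if $\partial\mathcal B(x,r)\ne\emptyset$ and $|\mathcal B(x,r)|<f(r)$. Since $f(r)\le\varepsilon r^2$, this forces $r>81$.

If $x$ is $r$-thin but not $(r/3)$-thin, then $\mathcal B(x,r/3)$ contains at least $f(r/3)$ vertices. Each such vertex $y$ has $\partial\mathcal B(y,r/3)\ne\emptyset$ and $|\mathcal B(y,r/3)|\le f(r)$. Apply (5.2) with $k=13$ and with $r/81$ in place of $r$. By Markov's inequality, the probability that such an $x$ exists is at most a constant times
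$$\frac V{f(r)}\cdot\frac1r\Big(\frac{f(r)}{r^2}\Big)^{13}=\frac{\varepsilon^{12}r^3}V.$$
Summing over $r$ shows that, with probability $1-O(\varepsilon^{12})$, no vertex is thin at any scale.

On this event, let $x\in M_i$ and $\rho\le\min(1,\operatorname{diam}M_i)$. Some vertex of $\mathcal C_i$ is at distance at least $\rho V^{1/3}/2$ from $x$. If $\rho V^{1/3}\ge2$, take the largest power of three $r\le\rho V^{1/3}/2$. The ball then has mass at least $f(r)V^{-2/3}\ge\varepsilon(\rho/6)^{5/2}$. If $\rho V^{1/3}<2$, the vertex $x$ alone has at least this mass. ∎

**Lemma 5.4.** *For every $\eta>0$,*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\sum_{i>k}(w_i+\operatorname{diam}M_i)^4>\eta\Big)=0.$$

*Proof.* On the event of Lemma 5.3, every component with $w_i<c$ has $\operatorname{diam}M_i\le(w_i/c)^{2/5}$. Its term in the sum is therefore at most $16(w_i/c)^{8/5}$. For $0<\beta<c$, the bound (2.5) gives
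$$\mathbb E\sum_iw_i^{8/5}\mathbf 1_{w_i\le\beta}=V^{-1/15}\,\mathbb E\big[|\mathcal C(x)|^{3/5};\,|\mathcal C(x)|\le\beta V^{2/3}\big]=O(\beta^{1/10}).$$
Also $\mathbb P(w_k>\beta)\le\mathbb E\sum_iw_i^2/(k\beta^2)=O(1/(k\beta^2))$. Let $k\to\infty$, then $\beta\to0$, and then $\zeta\to0$. ∎

### 5.4 Proof of Theorem 1.3

By Lemma 2.6 the sequence $(H,p_c)$ is $\lambda$-critical, so Theorem 4.6 gives the convergence of the sizes.

Let $(M_i')_{i\ge1}$ be the rescaled components of $G(V,(1+\lambda V^{-1/3})/V)$. This is also a $\lambda$-critical sequence. Couple the two graphs by Theorem 5.2.

On the event of Lemma 5.3, a ball of radius $\eta\le1$ in $M_i$ has mass at least $\min(c\eta^{5/2},w_i)$. Moreover, $1/w_i$ is tight by Theorem 4.6. The same holds for $M_i'$. Lemma 2.3 therefore gives $d_{\rm GHP}(M_i,M_i')\to0$ in probability for every $i$.

Gluing the two spaces at a point shows that
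$$d_{\rm GHP}(M_i,M_i')\le w_i+\operatorname{diam}M_i+w_i'+\operatorname{diam}M_i'.$$
By Lemma 5.4, applied to both graphs, $\operatorname{dist}^4_{\rm GHP}((M_i)_i,(M_i')_i)\to0$ in probability. Since $(M_i')_i$ converges in distribution to $\mathbf M_\lambda$, so does $(M_i)_i$. ∎
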